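# Learning in monotone games without a common clock: near-optimal last-iterate rates under partial asynchronism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uncoupled learning in monotone games whose players update at their own pace, receive outdated gradients, and have neither a common clock nor a communication channel. In this partially asynchronous model, gradient play can diverge, and the known last-iterate guarantee assumes a form of diagonal dominance. We give a randomized rule, PulseProx, whose actual play has equilibrium residual $\tilde O(1/t)$ almost surely, in every smooth monotone game and under every partially asynchronous schedule. The exponent matches the lower bound for synchronous methods, and it depends on neither the number of players nor the degree of asynchronism. The rule needs no knowledge of the game or the schedule. Given upper bounds on their parameters, its constants and waiting time are polynomial in those bounds.

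## 1. Introduction

Monotone games include convex-concave zero-sum games, zero-sum polymatrix games and standard models of Cournot competition. Learning in these games is well understood when all players move in the same rounds. The last iterate of optimistic gradient play approaches equilibrium at rate $O(1/\sqrt t)$ [12, 7], and an anchored variant achieves $O(1/t)$ [8]. In high dimension, $\Omega(1/t)$ lower bounds hold for deterministic methods in bilinear games [15] and for randomized methods on monotone operators [10].

Independent agents seldom move in lockstep. The classical model for this situation is the *partial asynchronism* of Bertsekas and Tsitsiklis [3]. Every player updates at least once in any $B$ consecutive time steps, using information that is fewer than $B$ steps old, and the timing is otherwise arbitrary. Relative speeds can then fluctuate by a factor of $B$. In a game, these fluctuations can drive gradient play away from equilibrium however small its step-size is (Example 1).

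Wang, Yi, Zavlanos and Johansson [18] studied this model without delays. They proved an $\tilde O(1/\sqrt t)$ bound on the distance to equilibrium for *quasidominant* games, in which each player's own curvature outweighs the influence of the others, and left other classes of games for future work. Quasidominance excludes every bilinear zero-sum game. This raises the question of whether all monotone games can be learned efficiently without a clock, and at what rate. The obvious way to emulate a clock is to wait geometrically longer between moves, but that yields only logarithmically many synchronized rounds by time $t$.

**Our contributions.** We show that the synchronous exponent survives the loss of the clock. Our rule has the following properties.

1. In every smooth monotone game and under every partially asynchronous schedule, the residual of the played profile is almost surely $\tilde O(1/t)$. The schedule may adapt to the history of play, and the gradients may carry polynomially small errors.
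2. A player uses only their own action set, feedback, update count and private coins.
3. If one parameter is set from upper bounds on the game and the schedule, the guarantee holds with high probability at all times after a polynomial waiting period.

Two observations drive the result. The first is that a proximal update need not involve everyone. It cannot increase the residual as long as it involves every player whose gradient it changes, and those players can detect this themselves. The second is that a memory of residuals at dyadic time scales lets one player drive about $1/\epsilon$ such updates in a row and lose a substantial share of their "energy", whatever the others do. The lead therefore changes hands only polylogarithmically often, which is rare enough to be arranged by private coin tosses.

The logarithmic and polynomial factors in our bounds are large, and we have not optimized them. The result concerns the achievable rate, and we make no claim of practical efficiency.

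**Related work.** Asynchronous equilibrium computation is classical for contractions in a maximum norm [3]. Scutari et al. [17] treat monotone games by placing an asynchronous inner loop inside a proximal outer loop that the players advance together. Bùi and Combettes [6] allow asynchronous block computations, which they combine in a global step. Cenedese et al. [9] use random activations and messages in strongly monotone games. Work on delayed feedback [2, 11] keeps a common numbering of rounds.

| | Games | Timing | Coordination | Guarantee |
|---|---|---|---|---|
| [8] | monotone | synchronous | common rounds | $O(1/t)$, last iterate |
| [11] | zero-sum | unknown delays | common rounds | $O(1/t)$, time average |
| [6] | monotone | asynchronous blocks | global step | asymptotic |
| [9] | strongly monotone | random activation | messages | asymptotic |
| [18] | quasidominant | partially asynchronous | none | $\tilde O(1/\sqrt t)$, last iterate |
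| This paper | monotone | partially asynchronous, with delays | through play only | $\tilde O(1/t)$, last iterate |

*Table 1: The closest results. Delay and asynchronism bounds are treated as constants.*

Several of our ingredients have precedents. Triggered pulses come from pulse-coupled oscillators [14], and avoiding collisions by rare random starts comes from random access [1]. Reacting to changes caused by others appears in trial-and-error learning [19] and, in a different form, in variable learning rates [4]. Averages at geometrically spaced time scales appear in aggregated momentum [13]. The monotonicity of the residual along synchronous proximal iterations goes back to [5]. To our knowledge, the bounds for updates by a subset of players (Proposition 2 and Lemma 2) and the resulting rate are new. The proofs are self-contained.

## 2. Problem setup and preliminaries

**Problem statement.** There are $N$ players. Player $i$ chooses $x_i$ in a nonempty compact convex subset $X_i$ of a Euclidean space. We write $D_i$ for its diameter, $\Pi_i$ for the projection onto it, and $\mathrm{NC}_i(x_i)$ for its normal cone. Let $X=\prod_iX_i$, $D^2=\sum_iD_i^2$ and $\|x\|_\infty=\max_i\|x_i\|$. The loss $f_i$ of player $i$ is convex and differentiable in $x_i$, with gradient $F_i(x)=\nabla_{x_i}f_i(x)$.

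**Assumption 1.** The field $F=(F_i)_i$ is $L$-Lipschitz on $X$, and there are weights $c_i\in[1,\chi]$ such that
$$\sum_ic_i\langle F_i(x)-F_i(x'),x_i-x_i'\rangle\ge0\qquad\text{for all }x,x'\in X.$$

Ordinary monotonicity is the case $\chi=1$. The weights, which go back to Rosen [16], are unknown to the players. They allow us to include all smooth quasidominant games [18, Lemma 1]. Our proofs use only the field $F$, so they also cover fields that do not come from losses.

Put $A_i(x)=F_i(x)+\mathrm{NC}_i(x_i)$ and $A=\prod_iA_i$. We measure accuracy by the *residual*
$$\operatorname{res}(x)=\min\{\|y\|:y\in A(x)\}.$$
It vanishes exactly at Nash equilibria. By convexity, the players' gains from unilateral deviations at $x$ add up to at most $D\operatorname{res}(x)$.

**The timing and feedback model.** Time $t=1,2,\dots$ is not observed by the players. Let $x(t)$ be the profile in force at time $t$. At each time, some players are *active*. An active player $i$ receives a vector $g$ and chooses $x_i(t+1)$. The other players keep their actions.

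**Assumption 2.** There is an integer $B\ge1$ such that every player is active at least once in any $B$ consecutive times. The feedback of player $i$ at time $t$ satisfies
$$\|g-F_i(x_1(s_1),\dots,x_N(s_N))\|\le t^{-5}$$
for some times $s_1,\dots,s_N\ge1$ in $(t-B,t]$.

The active players, delays and errors at time $t$ may depend on the entire past, but not on coins tossed at time $t$ or later. Feedback carries no time stamps. Exact, undelayed feedback is a special case.

## 3. Fluctuating speeds and closed updates

### 3.1. The obstruction

The difficulty is already visible in the small-step limit of gradient play.

**Example 1.** Let $F(x)=(x_2,-x_1)$ and $\dot x_i=-s_i(t)F_i(x)$. Choose the speeds $(s_1,s_2)=(1,2)$ when $x_1x_2>0$, and $(2,1)$ otherwise. The flow conserves $2x_1^2+x_2^2$ in the first case and $x_1^2+2x_2^2$ in the second. It therefore travels from $(r,0)$ to $(0,\sqrt2r)$, then to $(-2r,0)$, and so on. Each quarter turn multiplies the distance to equilibrium by $\sqrt2$.

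### 3.2. Targets

Suppose that each player holds a *center* $z_i$ and a *step* $\eta_i\le1/(2L\sqrt N)$. The map $u\mapsto(\Pi_i(z_i-\eta_iF_i(u)))_i$ is then a $\frac12$-contraction for $\|\cdot\|_\infty$.

**Definition 1.** The *target* of $(z,\eta)$ is the fixed point $u$ of this map. Its *residual vector* $y$ is given by $y_i=(z_i-u_i)/\eta_i$.

The projection inequality gives $y\in A(u)$. Hence any two targets satisfy
$$\sum_ic_i\langle y_i'-y_i,u_i'-u_i\rangle\ge0.\tag{1}$$

### 3.3. Closed updates

For illustration, take equal steps $\eta$ and $\chi=1$. Let the players in a set $I$ move their centers to $z_i'=u_i$. Call this update *closed* if $y_i'=y_i$ for all $i\notin I$. For $i\in I$ we have $y_i'=-(u_i'-u_i)/\eta$, so
$$\|y_i'\|^2-\|y_i\|^2\le2\langle y_i'-y_i,y_i'\rangle=-\tfrac2\eta\langle y_i'-y_i,u_i'-u_i\rangle.$$
Summing over $I$ and using (1) gives $\|y'\|\le\|y\|$. The relative frequencies with which the players move play no role in this calculation. Our rule is designed to produce updates that are closed up to a small error.

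## 4. The PulseProx method

### 4.1. Pulses and memory

At every activation, a player plays $\Pi_i(z-\eta g)$. While the centers are fixed, play therefore converges quickly to the target. A center changes only at a *pulse*.

The player also keeps a *memory* $m=(m_0,\dots,m_K)$ of *depth* $K$, where $m_k$ averages past residuals over about $2^k$ pulses. With $M=K+2$, define
$$\bar m=\frac1M\sum_{k=0}^Km_k,\qquad E(y;m)=\frac1M\Big(\|y\|^2+\sum_{k=0}^K\|y-m_k\|^2\Big),\qquad Q(y;m)=\frac1M\sum_{k=0}^K2^{-k}\|y-m_k\|^2.$$
Thus $\bar m$ is the mean of the memory together with one extra zero entry. The *energy* $E$ and the *dissipation* $Q$ are used only in the analysis.

### 4.2. When to pulse

A player pulses for one of two reasons. An *alarm* occurs when two consecutive feedback vectors differ noticeably. An *appointment* is a pulse scheduled in advance, as part of a *campaign* that the player launches at random. After each pulse the player *rests*, so that the echo of the pulse is ignored.

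Fix an integer $\Lambda\ge32$. At the player's $n$-th activation, put
$$j=\lceil\log_2n\rceil,\qquad\ell=\Lambda+j,\qquad K^*(n)=\max\{0,\;j-\lceil14\log_2\ell\rceil\}.$$
When $j$ increases by one, $\lceil14\log_2\ell\rceil$ increases by zero or one. So $K^*$ is nondecreasing and $K^*(2n)\le K^*(n)+1$.

### 4.3. The algorithm

> **Algorithm 1: PulseProx for player $i$.**
>
> Initialize $x\in X_i$, $z=x$, $\eta=1/\Lambda$, $K=0$, $m_0=g^-=0$, $n=n_{\rm rest}=0$, and an empty agenda.
>
> At each activation, with feedback $g$:
>
> 1. *Count.* Increase $n$ by one and update $j$ and $\ell$.
> 2. *Launch.* With probability $\min\{1,\ell^42^{-j}\}$, replace the agenda by $\{n+s\ell^3:s=1,\dots,2^{K^*(n)+1}\}$.
> 3. *Pulse.* If $n\ge n_{\rm rest}$, and either $n$ is on the agenda or $\|g-g^-\|>2^{-4j}$, then:
>    - set $a=(z-x)/\eta$;
>    - set $m_k\leftarrow m_k+2^{-k}(a-m_k)$ for $k=0,\dots,K$;
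>    - append copies of the resulting $\bar m$ to the memory until $K=K^*(n)$;
>    - set $\eta\leftarrow1/\ell$, then $z\leftarrow x+\eta\bar m$ and $n_{\rm rest}\leftarrow n+\ell^2$.
> 4. *Play.* Set $x\leftarrow\Pi_i(z-\eta g)$ and $g^-\leftarrow g$.

Appending $\bar m$ does not change $\bar m$. Consequently, between activations,
$$x=\Pi_i(z-\eta g^-),\qquad z-\eta\bar m\in X_i,\qquad M\le1/\eta.\tag{2}$$
The rule stores $O(\log n)$ vectors and computes one projection per activation. It encodes no messages in the actions, and a pulse need not be visible to anyone else.

## 5. Analysis and results

### 5.1. Last-iterate rates

Throughout, Assumptions 1 and 2 hold and all players run PulseProx with the same $\Lambda$. We write $C_0$ for a sufficiently large absolute constant and put
$$\kappa=\chi N^2B^3+L\sqrt N+\log_2(1+D).$$

**Theorem 1.** *Consider the bound*
$$\operatorname{res}(x(t))\le\frac{(1+D)(\Lambda+2+\log_2t)^{17}}{t}.\tag{3}$$

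1. *For every $\Lambda\ge32$, almost surely, (3) holds for all sufficiently large $t$.*
2. *If $\delta\in(0,1)$ and $\Lambda\ge C_0\kappa+1/\delta$, then with probability at least $1-\delta$, (3) holds simultaneously for all $t\ge\Lambda^{16}$.*

Part 1 requires no tuning, although its waiting time may be exponential in $\kappa$. Part 2 reaches residual $\epsilon$ in time $\operatorname{poly}(\kappa,1/\delta)\cdot\tilde O((1+D)/\epsilon)$. In both cases, compactness and the closed graph of $A$ imply that play converges to the set of Nash equilibria.

For comparison, Censor and Shehu [10, Theorem 1.1] show that every randomized method with one operator query per round has expected residual at least $LD/(64(t+2))$ after $t$ rounds, on some high-dimensional monotone instance. So (3) has the same exponent as the lower bound that already holds without asynchronism.

Theorem 1 follows from a statement about a single window of time.

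**Theorem 2.** *Let $T$ be a power of two and $\lambda=\Lambda+\log_2(8T)$. Suppose that $\lambda\ge C_0\kappa$ and $T\ge\lambda^{15}$. Then, with probability at least $1-\lambda^{-2}$,*
$$\operatorname{res}(x(t))\le(1+D)\lambda^{17}/t\qquad\text{for all }t\in[2T,4T].$$

### 5.2. Key steps

Fix $T$ and $\lambda$ as in Theorem 2, and set
$$R=1+D,\qquad\xi=T^{-5},\qquad\varepsilon=\lambda^3T^{-4},\qquad S=13\lambda B,\qquad\Delta=32BT\lambda^{-11}.$$
Divide $[T,2T)$ into $J=128\lambda^3$ *blocks* of equal length.

**Step 1: Campaigns do not overlap.** Let $\mathcal G$ be the event that both of the following hold:

- **(G1)** any two launches during $[T,8T]$ are more than $\Delta$ apart;
- **(G2)** every player launches a campaign in the first half of every block.

**Lemma 1.** $\mathbb P(\mathcal G)\ge1-\lambda^{-2}$.

The rest of the analysis is deterministic and takes place on $\mathcal G$.

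**Step 2: Pulses form closed updates.** A *burst* is a maximal group of pulses in $[T,8T]$ in which consecutive pulses are at most $S$ time steps apart. We call a burst *regular* if it starts between the beginning of block 3 and time $4T$. Unprimed and primed symbols refer to the states, targets and residual vectors before and after a burst.

**Proposition 1.** *On $\mathcal G$, from the beginning of block 2 until time $8T$, every player has*
$$1/\lambda\le\eta_i\le2/\lambda,\qquad2^{K_i}\ge T/(4B\lambda^{14}).\tag{4}$$
*Moreover:*

- *(a) Each player pulses at most once in a regular burst.*
- *(b) If player $i$ does not pulse in a regular burst, then $\|y_i'-y_i\|\le\varepsilon$. If player $i$ pulses while holding the action $x_i$, then $\|x_i-u_i\|\le\eta_i\varepsilon$, and hence $\|a_i-y_i\|\le\varepsilon$.*
- *(c) For each block from the third on, player $i$ pulses in at least $2^{K_i}$ of the bursts that start in that block, where $K_i$ is the player's depth before the first of these bursts.*

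**Step 3: Closed updates dissipate energy.** Write $m^i$ for the memory of player $i$. Between bursts, define
$$\mathcal E=\sum_iw_iE(y_i;m^i),\qquad w_i=\lambda c_i\eta_i\in[1,2\chi].$$

**Proposition 2.** *On $\mathcal G$, a regular burst in which the set $I$ of players pulses satisfies*
$$\mathcal E'\le\mathcal E-\sum_{i\in I}w_i'\,Q(a_i;m^i)+\lambda^6R^2T^{-4}.$$

**Step 4: A long run of pulses dissipates a definite share of the energy.** The next lemma makes no assumption about how the vectors $a_s$ are generated, apart from the bound $\Gamma$. This is why a leader makes progress whether or not the others respond.

**Lemma 2.** *Let $H=2^K$ and $M=K+2$. Let $a_1,\dots,a_H$ be vectors, and let memories $m(s)$ of depth $K$ evolve by $m_k(s+1)=m_k(s)+2^{-k}(a_s-m_k(s))$. If $\|\sum_{s=1}^H(a_s-\bar m(s))\|\le\Gamma$, then*
$$E(a_1;m(1))\le72M^2\sum_{s=1}^HQ(a_s;m(s))+2\Big(\frac{M\Gamma}{H}\Big)^2.$$

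Together, these steps show that almost every block shrinks the part of $\mathcal E$ above a level $\tilde O(T^{-2})$ by a factor $1-1/(72\lambda^2)$. After $J$ blocks only that level remains. It then suffices to compare actual play with the target. Appendices A–D give the proofs.

## 6. Concluding remarks

Partial asynchronism does not change the exponent of last-iterate convergence in smooth monotone games, even when the players cannot communicate. Several questions remain. Our rule is randomized, and we do not know whether a deterministic rule can match it. Our bounds depend polynomially on the number of players, because we keep the campaigns of all players apart. Finally, the alarms rely on feedback errors that vanish quickly, so persistent noise and payoff-only feedback are not covered.

## Appendix A. Timing of the pulses

In all appendices, inequalities among the parameters follow from $\lambda\ge C_0\kappa$ and $T\ge\lambda^{15}$, with $C_0$ large enough.

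### A.1. Parameter estimates

At an activation during $[T,8T]$, the player's count lies in $[T/(2B),8T]$. Hence
$$T/(2B)\le2^j\le8T,\qquad\lambda-\log_2(16B)\le\ell\le\lambda,$$
and $\ell^q\ge\lambda^q/2$ for $1\le q\le14$. It follows that
$$\frac1{(8T)^4}\le2^{-4j}\le\Big(\frac{2B}T\Big)^4,\qquad\frac{\lambda^4}{16T}\le\ell^42^{-j}\le\frac{2B\lambda^4}T<1,\qquad\frac{T}{4B\lambda^{14}}\le2^{K^*(n)}\le\frac{16T}{\lambda^{14}}.\tag{A.1}$$
By monotonicity, the upper bounds on $\ell$ and $K^*$ also hold before time $T$. Any $h$ further activations take at most $Bh$ time steps. Therefore, up to time $8T$, every campaign ends within $\Delta$ steps of its launch, and every rest ends within $B\lambda^2$ steps. Note also that $\Delta$ is less than half the length of a block.

### A.2. Proof of Lemma 1

Generate the coins from independent uniform variables $U_{i,t}$ on $[0,1]$, so that a launch by $i$ at time $t\in[T,8T]$ implies $U_{i,t}\le2B\lambda^4/T$. A union bound over pairs of distinct indices $(i,t)$ whose times differ by at most $\Delta$ shows that (G1) fails with probability at most
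$$8T(\Delta+1)N^2(2B\lambda^4/T)^2\le1056N^2B^3\lambda^{-3}\le\tfrac12\lambda^{-2}.$$
Each player is active at least $T/(512B\lambda^3)$ times in the first half of a block. Conditionally on the past, each of these activations produces a launch with probability at least $\lambda^4/(16T)$. So (G2) fails with probability at most
$$NJ\exp\big(-\lambda/(8192B)\big)\le\tfrac12\lambda^{-2}.\qquad\square$$

### A.3. Initialization and settling

From now on we work on $\mathcal G$. Every player launches a campaign in the first half of block 1, say at count $n$. By (G1), it is not replaced before it ends. At its first appointment the player either pulses or is resting. In the second case, the last pulse occurred at a count greater than $n+\ell^3-\lambda^2\ge n$. So every player pulses during block 1, and (4) follows from Section A.1.

Let $t_0$ be the first time in block 2, and put $\bar\eta=2/\lambda$. Then $\bar\eta L\sqrt N\le\frac12$, so targets are well defined from time $t_0$ on. Call $t\in[t_0+S,8T]$ *quiet* if no pulse occurs in $[t-S,t)$.

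**Lemma A.1.** *Let $t$ be quiet and let $u$ be the current target. Then:*

1. *$\|x(s)-u\|_\infty\le3\bar\eta\xi$ for $t-2B\le s\le t$;*
2. *all feedback received by player $i$ during $[t-B,t]$ is within $3\xi$ of $F_i(u)$;*
3. *no alarm occurs at time $t$.*

*Proof.* Put $t_1=t-S$ and $e_k=2^{-k}D+2\bar\eta\xi$. We claim that $\|x(s)-u\|_\infty\le e_k$ whenever $t_1+(2k-1)B\le s\le t$. This is clear for $k=0$.

Suppose it holds for $k$. An activation in $[t_1+2kB,t)$ reads only actions covered by the claim. Since projections are nonexpansive, it produces an action within
$$\bar\eta(L\sqrt Ne_k+\xi)\le e_k/2+\bar\eta\xi=e_{k+1}$$
of $u_i$. Every player is active in $[t_1+2kB,t_1+(2k+1)B)$, which proves the claim for $k+1$.

Now take $k=6\lambda$. Since $T\le2^\lambda$ and $2^{-\lambda}D\le\bar\eta$, we have $e_k\le3\bar\eta\xi$. Since $S\ge(12\lambda+1)B$, item 1 follows. Feedback received in $[t-B,t]$ is then within $3L\sqrt N\bar\eta\xi+\xi\le3\xi$ of $F_i(u)$, which is item 2. A player active at time $t$ was last active in $[t-B,t)$. The two feedback vectors differ by at most $6\xi\le(8T)^{-4}$, which gives item 3. $\square$

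### A.4. Proof of Proposition 1

We have already proved (4).

*Bursts are short.* Two pulses of the same player in $[T,8T]$ are at least $\lambda^2/2$ steps apart. On the other hand, $N+1$ consecutive pulses of a burst would lie within $NS<\lambda^2/2$ steps, and two of them would belong to one player. So every burst has at most $N$ pulses and lasts at most $(N-1)S$ steps. Its pulses therefore belong to distinct players, which proves (a).

*Regular bursts start with everyone rested.* Campaigns launched before $T$ end before $t_0$. By (G1), later campaigns do not overlap. Hence the appointments of all players in $[t_0,8T]$ are at least $\lambda^3/2$ steps apart.

A burst that starts at or after $t_0+S$ starts at a quiet time. By Lemma A.1, it starts with an appointment.

Conversely, consider an appointment at a time $\tau\in[t_0+\lambda^3,4T]$. Any burst that started before $\tau$ did so either before $t_0+S$ or at an earlier appointment. In both cases it started by $\tau-\lambda^3/2$, so it ended by
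$$\tau-\lambda^3/2+NS<\tau-B\lambda^2-S.$$
Thus $\tau$ is quiet, no player is resting at $\tau$, and the appointment starts a burst. Block 3 begins after $t_0+\lambda^3$, so this describes all regular bursts.

*Proof of (b).* Let a regular burst start at $\tau$. Let $\tau'\le\tau+NS+1$ be the time $S+1$ steps after its last pulse. Then $\tau'$ is quiet.

Until player $i$ pulses, that player is not resting, and so has had no alarm since $\tau$. By (A.1), each new feedback vector differs from the previous one by at most $(2B/T)^4$. By Lemma A.1, the last feedback before $\tau$ is within $3\xi$ of $F_i(u)$. Hence all feedback received by $i$ in $[\tau,\tau')$ before pulsing is within
$$3\xi+(NS+1)(2B/T)^4\le\varepsilon-3\xi$$
of $F_i(u)$.

If $i$ pulses, its action at that moment is $x_i=\Pi_i(z_i-\eta_ig^-)$. This gives $\|x_i-u_i\|\le\eta_i\varepsilon$.

If $i$ does not pulse, Lemma A.1 at time $\tau'$ gives $\|F_i(u')-F_i(u)\|\le\varepsilon$. The center and step of $i$ are unchanged, so $\|y_i'-y_i\|=\|u_i'-u_i\|/\eta_i\le\varepsilon$.

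*Proof of (c).* By (G2), player $i$ launches a campaign in the first half of the block, at some count $n$. The campaign ends within the block, and each of its $2^{K^*(n)+1}$ appointments starts a burst. Its first appointment is at count $n+\ell^3\le2n$. Therefore $K_i\le K^*(2n)\le K^*(n)+1$. $\square$

## Appendix B. The energy inequality

### B.1. Preliminary bounds

We first show that at all times
$$\|m_k\|\le MD_i/\eta\quad\text{for all }k,\qquad\|(z-p)/\eta\|\le MD_i/\eta\quad\text{for all }p\in X_i.$$
The first bound implies the second, since by (2)
$$\|(z-p)/\eta\|\le\|\bar m\|+D_i/\eta\le(1-1/M)MD_i/\eta+D_i/\eta.$$
The first bound holds initially. It is preserved by a pulse, which forms convex combinations of $0$, $a$ and the $m_k$, and does not decrease $M/\eta$.

Thus, up to time $8T$, the vectors $a_i$, $y_i$ and all memory entries of player $i$ have norm at most $G_i:=\lambda^2D_i$. Note that $\sum_iG_i\le\lambda^2\sqrt ND$.

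Expanding squares gives
$$E(y';m)-E(y;m)=\|y'-\bar m\|^2-\|y-\bar m\|^2.\tag{B.1}$$
So if $y$, $y'$ and $\bar m$ have norm at most $G_i$, then
$$|E(y';m)-E(y;m)|\le4G_i\|y'-y\|.\tag{B.2}$$

### B.2. Proof of Proposition 2

Fix $i\in I$ and omit the player index. The averaging step multiplies $a-m_k$ by $1-2^{-k}$, so it decreases $E(a;\cdot)$ by at least $Q(a;m)$. Appending $\bar m$ cannot increase $E(a;\cdot)$, because $\|a-\bar m\|^2\le E(a;m)$ for every memory, by convexity. Using (B.2) twice and Proposition 1(b), we obtain
$$E(y;m')\le E(y;m)-Q(a;m)+8G_i\varepsilon.\tag{B.3}$$

The new center is $z'=x+\eta'\bar m'$, so $y'-\bar m'=(x-u')/\eta'$. By (B.1),
$$\begin{aligned}
E(y';m')-E(y;m')&=2\langle y'-y,y'-\bar m'\rangle-\|y'-y\|^2\\
&=-\frac2{\eta'}\langle y'-y,u'-u\rangle+\frac2{\eta'}\langle y'-y,x-u\rangle-\|y'-y\|^2\\
&\le-\frac2{\eta'}\langle y'-y,u'-u\rangle+4\varepsilon^2.
\end{aligned}$$
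The last step uses Young's inequality and $\|x-u\|\le\eta\varepsilon\le2\eta'\varepsilon$.

Add (B.3) and multiply by $w'=\lambda c_i\eta'$. Since $w'\le w\le2\chi$, this gives
$$w'E(y';m')\le wE(y;m)-w'Q(a;m)-2\lambda c_i\langle y'-y,u'-u\rangle+2\chi(8G_i\varepsilon+4\varepsilon^2).\tag{B.4}$$

For $i\notin I$, the same inequality holds without the term in $Q$. Indeed, the memory and weight are unchanged, (B.2) applies with $\|y'-y\|\le\varepsilon$, and
$$-\langle y'-y,u'-u\rangle=\eta\|y'-y\|^2\ge0.$$

Now sum over all players. By (1), the inner products make a nonpositive contribution in total. The error terms add up to at most
$$16\chi\lambda^2\sqrt ND\varepsilon+8\chi N\varepsilon^2\le\lambda^6R^2T^{-4}.\qquad\square$$

## Appendix C. Convergence analysis

### C.1. Proof of Theorem 2

We work on $\mathcal G$, which has the required probability by Lemma 1. There are fewer than $4T$ regular bursts. The error terms in Proposition 2 therefore add up to at most $R^2/T^2$.

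**Decay of the energy.** For $3\le b\le J$, let $\mathcal E_b$ be the energy just before the first burst that starts in block $b$. Let $\rho_b$ be the sum of the error terms over the bursts that start in that block.

Call the block *steady* if no player changes step or depth in these bursts. After $t_0$, each player makes at most $\log_2(16B)$ such changes. So at least $120\lambda^3$ of the blocks $3,\dots,J-1$ are steady.

Fix a steady block $b<J$ and a player $i$. By Proposition 1(c), we may apply Lemma 2 to the first $H=2^{K_i}$ pulses of $i$ in these bursts. Let $p_s$ be the action held at the $s$-th of these pulses. By (2), the center before the first pulse is $p_0+\eta_i\bar m(1)$ for some $p_0\in X_i$. The update of the center then gives
$$a_s-\bar m(s)=(p_{s-1}-p_s)/\eta_i\qquad(s=1,\dots,H).$$
The sum telescopes, so we may take $\Gamma=D_i/\eta_i$. By (2) and (4),
$$M\Gamma/H\le4B\lambda^{16}D_i/T.$$

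By Proposition 1(b), $a_1$ is within $4T\varepsilon$ of the value of $y_i$ used in $\mathcal E_b$, and the memory has not changed in between. By (B.2), replacing each $y_i$ by the corresponding $a_1$ changes $\mathcal E_b$ by at most
$$32\chi T\varepsilon\sum_iG_i\le R^2/T^2.$$
Multiply the conclusion of Lemma 2 by $w_i$ and sum over the players. Since $M\le\lambda$, the total weighted dissipation in the block is at least $(\mathcal E_b-\Phi)/(72\lambda^2)$, where
$$\Phi=65\chi B^2\lambda^{32}R^2/T^2.$$
Proposition 2 now gives
$$(\mathcal E_{b+1}-\Phi)_+\le\Big(1-\frac1{72\lambda^2}\Big)(\mathcal E_b-\Phi)_++\rho_b.$$
For a block that is not steady, the same holds with the factor $1$.

By Section B.1, $\mathcal E_3\le8\chi\lambda^4D^2$. Also
$$\Big(1-\frac1{72\lambda^2}\Big)^{120\lambda^3}\le e^{-5\lambda/3}\le T^{-2}.$$
Using Proposition 2 once more for the later bursts, we conclude that
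$$\mathcal E\le\Phi+(8\chi\lambda^4D^2+R^2)/T^2\le66\chi B^2\lambda^{32}R^2/T^2$$
before every regular burst that starts in block $J$ or later. Since $w_i\ge1$ and $M\le\lambda$, before each such burst we have
$$\|y_i\|\le\omega,\qquad\|y_i-m_k^i\|\le\omega,\qquad\text{where }\omega:=9\sqrt\chi\,B\lambda^{33/2}R/T.\tag{C.1}$$
Note that $\xi\le\varepsilon\le\omega$.

**From targets to actual play.** Fix $t\in[2T,4T]$. Let $\tau\le t$ be the start of the latest burst, and let $u,y$ refer to the state before it. By (G2), this burst starts in block $J$ or later, so (C.1) applies.

At every time in $[\tau,t]$, the current center and step of player $i$ satisfy
$$z_i=u_i+\eta_iv_i\qquad\text{with }\|v_i\|\le4\omega.$$
Before the player's pulse this holds with $v_i=y_i$. After it, $v_i=\bar m'+(x_i-u_i)/\eta_i'$, where $x_i$ is the action held at the pulse. Here $\|\bar m'\|\le2\omega$ by (C.1) and Proposition 1(b), and the second term has norm at most $2\varepsilon$.

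Let $e=\max_{\tau-2B\le s\le t}\|x(s)-u\|_\infty$. Since $y\in A(u)$, we have $u_i=\Pi_i(u_i+\eta(y_i-F_i(u)))$ for every $\eta>0$. So an action chosen during $[\tau,t)$ from feedback $g$ lies within
$$\bar\eta\big(\|v_i-y_i\|+\|g-F_i(u)\|\big)\le\bar\eta\big(5\omega+L\sqrt Ne+\xi\big)\le6\bar\eta\omega+e/2$$
of $u_i$. Lemma A.1 bounds the actions up to time $\tau$ by $3\bar\eta\xi$. Hence $e\le12\bar\eta\omega$.

Finally, let $g_i$ be the last feedback received by $i$ before time $t$. By (2),
$$\frac{z_i-x_i(t)}{\eta_i}-g_i+F_i(x(t))\in A_i(x(t)).$$
This vector has norm at most
$$\|v_i\|+e/\eta_i+2L\sqrt Ne+\xi\le(4+24+12+1)\,\omega.$$
Therefore
$$\operatorname{res}(x(t))\le41\sqrt N\omega\le\frac{R\lambda^{17}}{4T}\le\frac{R\lambda^{17}}t.\qquad\square$$

### C.2. Proof of Theorem 1

Every $t\ge2$ lies in $[2T,4T]$ for some power of two $T$, and then $\lambda\le\Lambda+2+\log_2t$. Different values of $T$ give different integers $\lambda>\Lambda$.

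For fixed $\Lambda$, the hypotheses of Theorem 2 hold for all large $T$. The failure probabilities $\lambda^{-2}$ are summable, so part 1 follows from the Borel–Cantelli lemma.

For part 2, the condition $\lambda\ge C_0\kappa$ holds for every $T$. The ratio $T/(\Lambda+\log_2(8T))^{15}$ is increasing in $T$, and it is at least $1$ at $T=\Lambda^{16}/4$ because $\Lambda\ge C_0$. So Theorem 2 applies to all the windows needed for $t\ge\Lambda^{16}$. The total failure probability is at most $\sum_{\lambda>\Lambda}\lambda^{-2}\le1/\Lambda\le\delta$. $\square$

## Appendix D. A lemma on moving averages

*Proof of Lemma 2.* Put
$$r_{k,s}=a_s-m_k(s),\qquad\sigma_k^2=2^{-k}\sum_{s=1}^H\|r_{k,s}\|^2,\qquad\sigma=\sum_{k=0}^K\sigma_k.$$
By the Cauchy–Schwarz inequality,
$$\sigma^2\le M\sum_k\sigma_k^2=M^2\sum_sQ(a_s;m(s)).\tag{D.1}$$

We chain the dyadic averages $b_k=2^{-k}\sum_{s\le2^k}a_s$. The recursion for $m_k$ gives
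$$a_s-m_k(1)=r_{k,s}+2^{-k}\sum_{s'<s}r_{k,s'}.$$
Hence, for every integer $1\le h\le2^k$,
$$\Big\|\frac1h\sum_{s\le h}a_s-m_k(1)\Big\|\le\Big(\frac1h+2^{-k}\Big)\sum_{s\le h}\|r_{k,s}\|\le\Big(\frac1h+2^{-k}\Big)\sqrt{h2^k}\,\sigma_k.$$
Taking $h=2^k$, and also $h=2^{k-1}$ when $k\ge1$, we get
$$\|b_k-m_k(1)\|\le2\sigma_k,\qquad\|b_{k-1}-m_k(1)\|\le3\sigma_k.$$
So $\|b_k-b_{k-1}\|\le5\sigma_k$. Since $b_0=a_1$, it follows that
$$\|a_1-b_K\|\le5\sigma,\qquad\|a_1-m_k(1)\|\le5\sigma\quad\text{for all }k.$$

Next, $M(a_s-\bar m(s))=a_s+\sum_kr_{k,s}$. Average this identity over $s=1,\dots,H$. Since $2^k\le H$, the average of $r_{k,s}$ has norm at most $\sigma_k$. This gives $\|b_K\|\le M\Gamma/H+\sigma$, and therefore $\|a_1\|\le6\sigma+M\Gamma/H$.

Each of the $M$ squared norms in $E(a_1;m(1))$ is thus at most
$$(6\sigma+M\Gamma/H)^2\le72\sigma^2+2(M\Gamma/H)^2,$$
and (D.1) completes the proof. $\square$
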